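\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\dfn}{:=}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\limp}{\multimap}
\newcommand{\dia}{\Diamond}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\MALL}{\mathsf{MALL}}
\newcommand{\aMALL}{\mathsf{MALLw}}
\newcommand{\FLe}{\mathsf{FL_e}}
\newcommand{\KTB}{\mathsf{KTB}}
\newcommand{\QBF}{\mathsf{QBF}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\PSPACE}{\mathbf{PSPACE}}
\newcommand{\Th}{\mathsf{T}}
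\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\alg}{\mathbf{A}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\blank}{\sqcup}

\begin{document}

\title[From machines to extensions of MALL and back]{From machines to extensions of MALL and back:\\ the complexities of finitely axiomatised substructural and modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which decision problems are polynomial-time equivalent to provability in a consistent, finitely axiomatised extension of $\MALL$. They are exactly the recursively enumerable problems that absorb polynomially bounded universal quantification. The same characterisation holds for affine $\MALL$, for the full Lambek calculus with exchange, and for normal modal logics.

In particular, every level $\Pi^p_k$ of the polynomial hierarchy, $k\geq1$, has a complete logic, whereas no level $\Sigma^p_k$ has one unless the hierarchy collapses. The dichotomy `every such logic is in $\coNP$ or is $\PSPACE$-hard' holds if and only if $\NP=\PSPACE$.

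The main difficulty is to make the axioms of a logic run a machine while preventing its formulas from running any other. We achieve this with a first-order theory in which spurious computations die out in polynomial time, and a representation of its models by graphs without cycles of length four.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Adding axioms to a propositional logic can move its decision problem a long way, in either direction. Multiplicative additive linear logic ($\MALL$) is $\PSPACE$-complete \cite{LMSS92}, as is its affine variant ($\aMALL$). Among the substructural logics around them one finds:
\begin{itemize}
\item $\coNP$-complete logics, such as classical logic;
\item logics that are $\PSPACE$-hard because they have the disjunction property \cite{HT11};
\item logics of non-primitive recursive complexity, and undecidable ones \cite{GGRS25,GS22}.
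\end{itemize}
Hor\v{c}\'ik and Terui also showed that every consistent substructural logic is $\coNP$-hard \cite{HT11}. What this list lacks is anything between $\coNP$ and $\PSPACE$. The same gap has been visible in modal logic since Ladner's theorem \cite{Lad77}, and for some families of modal logics it is known to be real \cite{HR07,HS08}.

Das \cite{Das20} populated the gap with \emph{fragments}. By measuring alternation in focussed proof search, he found sets of $\MALL$ and $\aMALL$ formulas whose theorems are complete for each level of the polynomial hierarchy. These sets are not closed under substitution, so they are not logics. Pomset logic is a logic, and it is $\Sigma^p_2$-complete \cite{NS23}, but it has no additive connectives. We are left with the following question. We believe that its second half, for substructural logics, goes back to Hor\v{c}\'ik and Terui.

\begin{question}\label{q:main}
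Which complexities can a finitely axiomatised logic have? In particular, must it be either in $\coNP$ or $\PSPACE$-hard?
\end{question}

In this work we answer Question~\ref{q:main} for commutative substructural logics and for normal modal logics. Call a problem $X$ \emph{$\forall$-closed} if every problem of the form `$f(y,z)\in X$ for all $z$ of length $p(|y|)$', with $f$ polynomial-time and $p$ a polynomial, reduces to $X$ in polynomial time.

\begin{theorem*}[Thms.~\ref{thm:main} and \ref{thm:modal}]
For a nontrivial decision problem $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is recursively enumerable and $\forall$-closed.
\item $X$ is polynomial-time equivalent to a consistent, finitely axiomatised extension of $\aMALL$ (or of $\MALL$, or of $\FLe$).
\item $X$ is polynomial-time equivalent to a consistent, finitely axiomatised normal modal logic.
\end{enumerate}
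\end{theorem*}

Thus the $\Pi^p_k$-complete fragments of \cite{Das20} have counterparts among logics, while the $\Sigma^p_k$-complete ones do not, barring a collapse. There is a proof-theoretic reason for the asymmetry. Universal choices are encoded by invertible rules, which remain invertible whatever axioms are added. Existential choices rely on the disjunction property, which axioms can destroy.

The substantial direction is the construction of the logics. Making a logic simulate a given machine is not hard, but an upper bound must account for \emph{every} formula. A formula might start the machine from an unreachable configuration, or on a circular tape. It might also use its own variables to write a different computation on the grid that the axioms provide. Any of these can raise the complexity to $\PSPACE$ or beyond. We deal with the first two by designing a universal first-order theory in which only the intended computation can sustain itself. We deal with the last by storing a model of this theory in a graph where two vertices have at most one common neighbour. The connectives can then compute with polynomially many named vertices, and learn almost nothing about the others.

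Results of a similar shape are known for Turing degrees, both for finitely axiomatised first-order theories \cite{Han65} and for general propositional calculi \cite{Gla65}. At the polynomial-time level, Bodirsky and Grohe proved non-dichotomy theorems for constraint satisfaction \cite{BG08}. To our knowledge there is no earlier characterisation for substructural or modal logics. Several of our tools are borrowed. The passage from universal sentences to equations is McKenzie's discriminator method \cite{McK75}, and Jackson used algebras of small height for a related purpose \cite{Jac08}. Reading the complement of a graph as a reflexive symmetric frame comes from orthologic \cite{Gol74}. Sect.~\ref{sec:forall} combines Tseitin's extension variables with the use of additives as quantifiers, as in \cite{LMSS92,HT11,Das20}.

\smallskip

The paper is organised as follows. Sect.~\ref{sec:prelim} contains preliminaries. In Sect.~\ref{sec:forall} we show that every logic is $\forall$-closed. In Sect.~\ref{sec:theory} we encode a machine by a universal theory, and in Sect.~\ref{sec:graphs} we encode its models by graphs. Sect.~\ref{sec:mall} turns these graphs into an extension of $\aMALL$ and derives the main results. Sect.~\ref{sec:modal} does the same for modal logic, and Sect.~\ref{sec:concs} concludes.

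\section{Preliminaries on logic and computational complexity}
\label{sec:prelim}

\subsection{Bounded universal quantification}

A \emph{problem} is a subset of $\{0,1\}^*$ that is neither empty nor everything. We write $\leq_p$ for polynomial-time many-one reducibility and $\equiv_p$ for the induced equivalence.

\begin{definition}[$\forall$-closure]
For a problem $X$, the class $\forall X$ consists of the sets $Y$ for which there are a polynomial $p$ and a polynomial-time function $f$ such that
\[
y\in Y \iff f(y,z)\in X \text{ for all } z\in\{0,1\}^{p(|y|)}.
\]
We say that $X$ is \emph{$\forall$-closed} if $Y\leq_p X$ for all $Y\in\forall X$.
\end{definition}

Clearly $X\in\forall X$ and $\coNP\subseteq\forall X$. Also $Y\in\forall X$ implies $\forall Y\subseteq\forall X$, so being $\forall$-closed is invariant under $\equiv_p$. For $k\geq 1$, we have $\forall X=\Pi^p_k$ if $X$ is $\Pi^p_k$-complete, and $\forall X=\Pi^p_{k+1}$ if $X$ is $\Sigma^p_k$-complete \cite{Sto76}.

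An \emph{$X$-check} is a polynomial-time algorithm that accepts, rejects, or outputs a word $w$. In the last case it is deemed to accept just if $w\notin X$. By fixing one word in $X$ and one outside it, we obtain:

\begin{observation}\label{obs:check}
If the non-members of $Y$ are exactly the words having a polynomial-size certificate accepted by a given $X$-check, then $Y\in\forall X$.
\end{observation}

\subsection{Linear logic and its extensions}

Formulas are built from variables and the constants $1,\bot$ by $\otimes$, $\limp$, $\with$ and $\oplus$. The additive units $0,\top$ may be included too; nothing below depends on this. We write $\neg A$ for $A\limp\bot$, and $A^n$ for an $n$-fold tensor.

We work algebraically, and refer to \cite{GJKO07} for the equivalence with sequent calculi. An \emph{$\FLe$-algebra} is a lattice, with meet $\with$ and join $\oplus$, carrying a commutative monoid $(\otimes,1)$, an element $\bot$, and an operation $\limp$ such that $x\otimes y\leq z$ iff $y\leq x\limp z$. It follows that $\otimes$ distributes over $\oplus$. A formula is \emph{valid} in the algebra if its value is always $\geq 1$.

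\begin{definition}[Substructural logics]
The \emph{substructural logic axiomatised by} a set of formulas consists of the formulas valid in all $\FLe$-algebras that validate that set. The logic $\FLe$ is axiomatised by the empty set, $\MALL$ by $\neg\neg p\limp p$, and $\aMALL$ by $\neg\neg p\limp p$ and $p\limp 1$.
\end{definition}

Up to linear-time translations, the last two are the systems of \cite{Das20}. In a $\aMALL$-algebra, $1$ is the greatest element and $\bot$ the least. In a subdirectly irreducible one, $x\oplus y=1$ implies $x=1$ or $y=1$ \cite{GJKO07}.

\subsection{Modal logic}

Normal modal logics have a single modality $\dia$, with dual $\Box$. Each is complete for its modal algebras, and every modal algebra embeds in the algebra of subsets of its ultrafilter frame \cite{BRV01}. The logic $\KTB$ corresponds to the algebras in which $a\leq\dia a$, and $a\wedge\dia b=0$ implies $b\wedge\dia a=0$.

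A \emph{logic} is a substructural or normal modal logic, regarded as the set of its theorems. It is \emph{consistent} if it omits some formula. Every logic is closed under substitution and is complete for its subdirectly irreducible algebras. A finitely axiomatised logic is recursively enumerable (r.e.).

We shall also use the \L o\'s--Tarski theorem \cite{Hod93}: a first-order sentence whose class of models is closed under substructures is equivalent to a universal sentence.

\section{An encoding of universal quantifiers in any logic}
\label{sec:forall}

We start with the necessary condition, which does not require finite axiomatisability.

\begin{theorem}\label{thm:closed}
Every consistent logic $L$ is $\forall$-closed.
\end{theorem}

\begin{proof}
Suppose first that $L$ is substructural, and let $Y\in\forall L$ via $f$. We may assume that $f(y,z)$ is always a formula, replacing ill-formed outputs by a variable. We may also assume that it has at most $N$ nodes and variables among $p_1,\dots,p_N$, where $N$ is polynomial in $|y|$.

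Describe such a formula by a \emph{program} $\iota_1,\dots,\iota_N$. Each \emph{instruction} $\iota_i$ is a variable $p_j$, a constant, or $q_j\circ q_k$ for a connective $\circ$ and $j,k<i$. Here $q_1,\dots,q_N$ are new variables, each used at most once. Unfolding the instructions gives formulas $A_1,\dots,A_N$, and the formula described is $A_N$.

By the Cook--Levin construction we can compute from $y$ a CNF $\phi$ whose variables include a variable $v_{i,\iota}$ for each $i$ and each possible instruction $\iota$, with the following property. Restricted to these variables, the satisfying assignments of $\phi$ are exactly the indicator vectors of the programs for the formulas $f(y,z)$. We take clauses to be nonempty sets of literals.

For each literal $\lambda$ take a new variable $r_\lambda$, and put $R_\lambda\dfn r_\lambda\with 1$. Put $d(A,B)\dfn(A\limp B)\with(B\limp A)\with 1$. Let $D_v$ be $d(q_i,\iota)$ if $v$ is $v_{i,\iota}$, and $1$ for the other variables $v$ of $\phi$. Define
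\[
B_y \ \dfn\ \bigotimes_{v}\big((R_v\otimes D_v)\oplus R_{\bar v}\big)\ \limp\ \Big(q_N\oplus\bigoplus_{c\in\phi}\ \bigotimes_{\lambda\in c}R_{\bar\lambda}\Big).
\]
We claim that $B_y\in L$ iff $y\in Y$. For an assignment $\alpha$, let $H_\alpha$ be the tensor of the $R_\lambda$ for true literals $\lambda$ and the $D_v$ for true variables $v$. The antecedent of $B_y$ equals the join of all the $H_\alpha$. Every factor of $H_\alpha$ is $\leq 1$, so omitting factors can only increase it.

Suppose that $y\in Y$. If $\alpha$ falsifies a clause $c$, then $H_\alpha\leq\bigotimes_{\lambda\in c}R_{\bar\lambda}$. Otherwise $\alpha$ describes a program with $A_N\in L$. In every $\FLe$-algebra, for every connective $\circ$,
\[
d(a,b)\otimes d(b,c)\leq d(a,c),\qquad d(a,a')\otimes d(b,b')\leq d(a\circ b,a'\circ b').
\]
Since each $q_j$ is used at most once, induction along the program gives $H_\alpha\leq d(q_N,A_N)\leq A_N\limp q_N$. In an algebra of $L$ we have $1\leq A_N$, so $H_\alpha\leq q_N$. Hence $B_y\in L$.

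Conversely, suppose that $B_y\in L$. Given $z$, take a satisfying assignment $\alpha$ describing $f(y,z)$. Substitute $A_i$ for $q_i$. Substitute $1$ for $r_\lambda$ if $\lambda$ is true, and $A_N$ if it is false. Then $H_\alpha$ becomes $\geq 1$. Every clause contains a true literal, so the succedent becomes $\leq A_N$. Hence $A_N\in L$, and so $y\in Y$.

For a modal logic, read $\otimes$ and $\with$ as $\wedge$, and $\oplus,\limp,1$ as $\vee,\to,\top$. Allow instructions $\dia q_j$, and take $D_{v_{i,\iota}}\dfn\bigwedge_{j\leq N}\Box^j(q_i\leftrightarrow\iota)$. If $\alpha$ satisfies $\phi$ then $H_\alpha$ implies $q_N\leftrightarrow A_N$ in $\mathsf K$, and the rest of the argument is unchanged.
\end{proof}

\section{An encoding from machines to a universal theory}
\label{sec:theory}

Until further notice, fix an r.e.\ problem $X$. Our aim is a finitely axiomatised logic $L$ with $X\leq_p L$ and $L\in\forall X$. Replacing $X$ by $\{1w:w\in X\}$, we need only consider nonempty words.

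\subsection{Triangular tableaux}

Fix a deterministic Turing machine with a single tape, whose cells are numbered $0,1,2,\dots$. It starts with its head on an end marker in cell $0$ and its input $w=w_1\cdots w_n$ in cells $1,\dots,n$. It never stops, and it visits an accepting state just if $w\in X$.

Let $\Sigma$ be the set of \emph{cell contents}: tape symbols, possibly paired with a state. It includes the bits $\mathtt 0,\mathtt 1$, the blank $\blank$, and the initial content $\rhd$ of cell $0$. Let $\delta:\Sigma^3\to\Sigma$ give the next content of a cell from the present contents of it and its two neighbours. Let $\delta_0:\Sigma^2\to\Sigma$ do the same for cell $0$.

\begin{definition}[The theory $\Th$]
The signature has constants $0,e$, a unary function written $x+1$, an order $<$, and a binary relation $C_a$ for each $a\in\Sigma$. We call $C_a(t,p)$ a \emph{fact} in \emph{row} $t$ and \emph{column} $p$. The axioms are the universal closures of the following, for all $a,b,c,d\in\Sigma$.
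\begin{description}
\item[(order)] $<$ is a strict linear order with least element $0$, in which $x+1$ is the immediate successor of $x$; and $1<e$.
\item[(range)] $C_a(t,p)\to e\leq t\wedge p\leq t$.
\item[(clash)] $\neg(C_a(t,p)\wedge C_b(t,p))$ if $a\neq b$; and $\neg C_a(t,p)$ if $a$ contains an accepting state.
\item[(input)] $C_\rhd(e,0)$; $C_\blank(e,e)$; and $C_a(e,p+1)\wedge p\neq 0\to C_{\mathtt 0}(e,p)\vee C_{\mathtt 1}(e,p)$.
\item[(S1)] $C_a(t,0)\wedge C_b(t,1)\to C_{\delta_0(a,b)}(t+1,0)$.
\item[(S2)] $C_d(t+1,p)\wedge C_a(t,p)\wedge C_b(t,p+1)\wedge C_c(t,p+2)\to C_{\delta(a,b,c)}(t+1,p+1)$.
\item[(S3)] $C_d(t+1,p)\wedge C_a(t,p)\wedge(t=p\vee t=p+1)\to C_\blank(t+1,p+1)$.
\end{description}
\end{definition}

Each row is filled in from left to right, and it grows only upon reaching the diagonal. A row whose index is infinitely far from $0$ can never be completed in this way. This is what will stop spurious computations.

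The \emph{tableau} of a word $w$ of length $n$, with $e\dfn n+1$, is the set of facts $C_a(e+i,p)$, for $i\in\Nat$ and $0\leq p\leq e+i$, such that cell $p$ has content $a$ after $i$ steps on input $w$.

\begin{lemma}[Tableaux]\label{lem:tableau}
We have the following:
\begin{enumerate}
\item The tableau of $w$ is the closure of its row $e$ under (S1)--(S3).
\item If $w\notin X$ then $\Nat$, with the tableau of $w$, is a model of $\Th$.
\item If $e=n+1$ in a model of $\Th$, for some $n\in\Nat$, then row $e$ spells $\rhd\, w\,\blank$ for a unique word $w$ of length $n$, and $w\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=e+i$. From row $t$, the rule (S1) produces column $0$ of row $t+1$, and (S2) produces columns $1,\dots,t-1$. The rule (S3) puts blanks in columns $t$ and $t+1$. This is correct, since these cells lie beyond the input and, within $i+1$ steps, the head cannot pass cell $i+1<t$. This proves (1), and (2) follows by inspection. For (3), the word is obtained from (input) by downward induction on the column, and it is unique by (clash). By (1) the model contains its tableau, so $w\notin X$ by (clash).
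\end{proof}

\subsection{Finite parts of models}

A \emph{sketch} of a model of $\Th$ is a finite subset containing $0$ and $e$, with the induced order and facts. The successor becomes a partial function, defined when its value lies in the subset. A finite structure is \emph{a sketch} if it is isomorphic to a sketch of some model.

\begin{proposition}[Sketches]\label{prop:sketch}
We have the following:
\begin{enumerate}
\item Every sketch $F$ is a sketch of a model $M_F$ of $\Th$ in which no element of $F$ is the successor of an element outside $F$.
\item There is an $X$-check that accepts exactly the sketches.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a finite structure $F$, with a partial successor, \emph{plausible} if:
\begin{itemize}
\item its order is linear with least element $0$, and $x+1$, when defined, is the next element after $x$;
\item $e$ is neither $0$ nor the successor of $0$;
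\item it satisfies (range), (clash), and those instances of (input) whose terms are defined.
\end{itemize}
Plausibility is decidable in polynomial time, and sketches are plausible.

A plausible $F$ splits into maximal runs of successive elements. Define $M_F$ by inserting a copy of $\omega$ directly after each run, and closing the facts of $F$ under (S1)--(S3). Each run, with its copy of $\omega$, is a \emph{chain}. The chain of $0$, and its elements, are \emph{standard}. No element of $F$ is the successor of a new element.

The structure $M_F$ satisfies (order) and (S1)--(S3). It satisfies (range), since the three rules preserve it. Hence a derived fact lies in a row $t+1$ with $e\leq t$. So row $e$ has only the facts of $F$, and (input) holds too.

Call $F$ \emph{good} if it is plausible, $M_F$ satisfies (clash), and every fact of $M_F$ with both coordinates in $F$ is already a fact of $F$. A good $F$ is a sketch of the model $M_F$. Conversely, let $F$ be a sketch of a model $M$. The inclusion of $F$ in $M$ extends to a map $h:M_F\to M$ that commutes with the successor. It need not be injective, but the premisses of (S1)--(S3) are positive, so by induction on derivations $h$ sends facts to facts. Since $M$ satisfies (clash) and $h$ fixes $F$, it follows that $F$ is good. This proves (1), and for (2) it remains to decide whether a plausible $F$ is good.

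Let $N=|F|$. The \emph{height} of an element is its distance from the start of its chain, so elements of $F$ have height less than $N$. The rules only relate consecutive rows, so we may treat the rows of each chain separately.

\emph{Rows in a nonstandard chain $t_0<t_1<\cdots$.} Every fact in row $t_i$ has a column of height at most $\max(N,i)$. Indeed (S1) produces column $0$, (S2) produces a column lower than one occurring in the previous row, and (S3) produces column $t_{i-1}$ or $t_i$.

For $i\geq N$, row $t_i$ contains no fact of $F$. Each of its facts thus comes from (S1), or from a fact immediately to its left, so all its columns are standard. In particular (S3) is never used there, since it needs a column in the chain of the row. A fact in column $p$ obtained by (S1) or (S2) needs a fact in column $p+1$ of the previous row. So from row $t_{N-1}$ onwards the largest standard column strictly decreases, and the rows from $t_{2N}$ onwards are empty.

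All facts in nonstandard rows therefore have coordinates of height at most $2N$. We can compute them, and test the conditions for goodness on them, in polynomial time.

\emph{Rows in the standard chain.} If $e$ is nonstandard then these rows are empty, by (range). Otherwise $0,\dots,e$ all lie in $F$, and row $e$ spells $\rhd\,w\,\blank$ for some word $w$. By Lemma~\ref{lem:tableau}(1), $M_F$ contains the tableau of $w$. By (range), every fact of $F$ in a standard row occupies a position of this tableau. So the conditions for goodness hold on the standard rows just if $w\notin X$ and the facts of $F$ in these rows are exactly the facts of the tableau with both coordinates in $F$. We test the latter by running the machine for $N$ steps, and then output $w$.
\end{proof}

\section{An encoding from models to square-free graphs}
\label{sec:graphs}

Graphs are undirected, loopless and possibly infinite. A graph is \emph{square-free} if no two distinct vertices have two common neighbours. A set of vertices is \emph{closed} if it contains every common neighbour of two of its distinct members. We identify a set of vertices with the subgraph it induces. A \emph{copy} of a graph is an isomorphic subgraph, not necessarily induced. We write $\Gamma^\circ$ for the set of vertices of degree at least $2$ in $\Gamma$.

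\subsection{The graph of a model}

List the relations of $\Th$, including $<$, as $R_1,\dots,R_m$, and put $k\dfn m+7$. Let $K$ be the following finite graph. It has vertices $T_0,\dots,T_{k+1}$, called \emph{tags}. Each $T_i$ lies in $i+2$ triangles, whose other vertices are \emph{private}, meaning that they lie in just one triangle. There are no other vertices or edges.

\begin{definition}[Models to graphs]\label{dfn:graph}
For a model $M$ of $\Th$, the graph $\Gamma(M)$ consists of $K$ together with the following.
\begin{itemize}
\item A \emph{node} $(x,i)$ for each $x\in M$ and each \emph{residue} $0\leq i<k$. It is adjacent to $T_i$ and to the \emph{next} node, which is $(x,i+1)$ if $i<k-1$ and $(x+1,0)$ otherwise. Moreover $(0,0)$ is adjacent to $T_k$, and $(e,0)$ to $T_{k+1}$.
\item A \emph{link} between $(x,0)$ and $(y,j+3)$ whenever $R_j(x,y)$ holds. This is a new vertex, adjacent to exactly these two nodes, its \emph{ends}.
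\item An \emph{idle link} between $(x,i)$ and $(y,i+3 \bmod k)$, for all $x,y$ and $i$.
\end{itemize}
The \emph{parameter} of $(x,i)$ is $x$, and the parameters of a link are those of its ends. For a sketch $F$ of $M$, we write $\Gamma[F]$ for $K$ together with the nodes and links whose parameters lie in $F$. This graph depends only on $F$.
\end{definition}

Since $4\leq j+3\leq k-4$, the residues of the ends of a link determine whether it is idle and, if not, which relation it records. They are always at cyclic distance at least $3$. The purpose of the idle links is to give every node infinite degree, whatever the machine does.

\begin{lemma}\label{lem:graph}
We have the following:
\begin{enumerate}
\item $\Gamma(M)$ is square-free, has minimum degree at least $2$, and has no triangles outside $K$.
\item Every embedding of $K$ in $\Gamma(M)$ has image $K$ and fixes the tags.
\item Every closed subset of $\Gamma(M)$ that contains $K$ is $\Gamma(M')$ for a model $M'$ of $\Th$.
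\item The graphs isomorphic to some $\Gamma(M)$ are the models of a first-order sentence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the bound on degrees is clear. A private vertex lies on no cycle other than its triangle, so we may delete the private vertices. Give each remaining vertex a \emph{kind}: a tag is its own kind, the kind of a node is its residue, and the kind of a link is the pair of residues of its ends. The graph of kinds is a $k$-cycle, with pendant tags, and with paths of length $2$ joining distinct pairs of residues at distance at least $3$. It has no cycle of length less than $5$. So there are no further triangles, and any square has two opposite vertices of the same kind. But two nodes of residue $i$ have only the common neighbour $T_i$, and two links share at most one end.

For (2), every vertex of $K$ lies in a triangle, so the image is contained in $K$ and hence equal to it. The tags are distinguished by their numbers of triangles.

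For (3), let $S$ be such a set. It contains $(0,0)$ and $(e,0)$, which are the common neighbours of $T_0$ with $T_k$ and with $T_{k+1}$. If it contains a node then it contains every adjacent node, which is the common neighbour of that node and a tag. So its nodes are those with parameters in some substructure $M'$, and $M'$ is a model since $\Th$ is universal. A link is the common neighbour of its ends, and each end is the common neighbour of the link and a tag. So a link lies in $S$ just if both its ends do.

For (4), the sentence says that there is an induced copy of $K$, whose private vertices have no further neighbours, such that:
\begin{itemize}
\item each other vertex is either a node, adjacent to exactly one of $T_0,\dots,T_{k-1}$, or a link, with exactly two neighbours, both nodes;
\item $T_k$ and $T_{k+1}$ each have exactly one neighbour outside $K$, a node of residue $0$;
\item the edges between nodes form a bijection from residue $i$ to residue $i+1$, for each $i<k-1$, and an injection from residue $k-1$ to residue $0$;
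\item no two links have the same ends, all idle links are present, and every other link joins residue $0$ to a residue among $4,\dots,k-4$.
\end{itemize}
Such a graph encodes, as in Dfn.~\ref{dfn:graph}, a structure on its nodes of residue $0$. The constants, successor and relations of this structure are defined by fixed formulas, so we may add the translations of the finitely many axioms of $\Th$.
\end{proof}

\begin{definition}[Admissible graphs]
Let $\KK_0$ consist of the graphs with no copy of $K$, and the graphs isomorphic to some $\Gamma(M)$. Let $\KK$ consist of the square-free graphs $\Gamma$ with $\Gamma^\circ\in\KK_0$.
\end{definition}

Note that $\Gamma$ contains a copy of $K$ just if $\Gamma^\circ$ does.

\begin{corollary}\label{cor:class}
Each of $\KK_0$ and $\KK$ is defined by a first-order sentence, and contains the closed subsets of its members.
\end{corollary}

\begin{proof}
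For $\KK_0$ this is Lemma~\ref{lem:graph}(2)--(4). For $\KK$, note that if $S$ is closed in $\Gamma$ then $S^\circ$ is closed in $\Gamma^\circ$. Indeed, a common neighbour of two members of $S^\circ$ lies in $S$ and has degree at least $2$ there.
\end{proof}

The next lemma will supply our lower bounds.

\begin{lemma}[Words as subgraphs]\label{lem:word}
From a word $w$ we can compute in polynomial time a finite graph $G_w$, containing $K$ and of minimum degree at least $2$, such that $w\notin X$ iff some member of $\KK$ contains a copy of $G_w$.
\end{lemma}

\begin{proof}
Let $n=|w|$ and $e=n+1$. The graph $G_w$ consists of $K$, the nodes from $(0,0)$ up to $(e,0)$, and the links recording $C_{w_p}(e,p)$ for $1\leq p\leq n$, joined as in Dfn.~\ref{dfn:graph}. If $w\notin X$ then it is a subgraph of the graph of the model in Lemma~\ref{lem:tableau}(2).

Conversely, a copy of $G_w$ in $\Gamma\in\KK$ lies in $\Gamma^\circ$, which must be some $\Gamma(M)$. The tags are fixed, by Lemma~\ref{lem:graph}(2). The first node of the copy is a common neighbour of $T_0$ and $T_k$, so it is $(0,0)$. Each further node is a common neighbour of the previous one and a tag, so by square-freeness it is the next node in $\Gamma(M)$. The last is adjacent to $T_{k+1}$, so $e=n+1$ holds in $M$. Two nodes whose residues are at distance at least $3$ have no common neighbour other than a link. Hence $C_{w_p}(e,p)$ holds for $1\leq p\leq n$, and $w\notin X$ by Lemma~\ref{lem:tableau}(3).
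\end{proof}

\subsection{Finite pictures of graphs}

For the upper bounds we need to describe how a whole graph looks from finitely many of its vertices. Given a set $U$ of vertices, the \emph{$U$-type} of a vertex is its set of neighbours in $U$.

\begin{definition}[Pictures]
A pair $(H,U)$ is a \emph{picture} of $\Gamma$ if $H$ is a finite induced subgraph of $\Gamma$, $U\subseteq H$, and every vertex of $\Gamma$ outside $H$ has the same $U$-type as some vertex of $H\setminus U$.
\end{definition}

If $\Gamma$ is square-free, then a $U$-type with two or more elements belongs to at most one vertex. So at most $1+|U|+|U|^2$ types occur, and in a picture $H$ contains all common neighbours of distinct members of $U$.

\begin{proposition}[Certified pictures]\label{prop:picture}
There is a set $\PP$ of pairs $(H,U)$ such that:
\begin{enumerate}
\item membership in $\PP$ has polynomial-size certificates, verified by an $X$-check;
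\item every member of $\PP$ is a picture of some graph in $\KK$;
\item for each $\Gamma\in\KK$ and finite $U\subseteq\Gamma$, there is a picture $(H,U)\in\PP$ of $\Gamma$ whose size is bounded by a fixed polynomial in $|U|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be finite and $U\subseteq H$. Put $(H,U)$ in $\PP$ if $H$ is square-free and has no copy of $K$, or if there is a sketch $F$ such that, up to isomorphism:
\begin{enumerate}
\item[(a)] $H$ is $\Gamma[F]$ together with some extra vertices, each of degree at most $1$ in $H$;
\item[(b)] $x+1$ is defined in $F$ for every parameter $x$ of a vertex in $U$;
\item[(c)] $H\setminus U$ has a vertex of $U$-type $\varnothing$, and a vertex of $U$-type $\{u\}$ for each $u\in U$ that is a node or one of $T_0,\dots,T_{k-1}$.
\end{enumerate}
Since $K$ is fixed, (1) follows from Prop.~\ref{prop:sketch}(2).

For (2), a pair of the first sort is a picture of $H$ itself. For a pair of the second sort, let $\Gamma'$ be the union of $\Gamma(M_F)$ and $H$. The extra vertices still have degree at most $1$, so $\Gamma'\in\KK$. A vertex of $\Gamma'$ outside $H$ is a link or a node with a parameter outside $F$. If it is a link, then at most one of its ends lies in $U$. If it is a node $(x,i)$, then $x+1\notin F$ by Prop.~\ref{prop:sketch}(1), and $x$ is not the successor of a parameter of a vertex in $U$, by (b). So its only possible neighbour in $U$ is $T_i$. In both cases (c) provides a vertex of the same $U$-type.

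For (3), let $U_1$ consist of $U$ and one vertex of each $U$-type occurring in $\Gamma\setminus U$. Any finite induced subgraph containing $U_1$ gives a picture of $\Gamma$. If $\Gamma$ has no copy of $K$, take $H=U_1$. Otherwise $\Gamma^\circ=\Gamma(M)$ for some $M$. Let $F$ consist of $0$, $e$, the parameters of the vertices in $U_1$, and the successors of those parameters. Let $H$ be the subgraph induced by $\Gamma[F]$ and $U_1$. It has polynomial size, and (a) and (b) hold.

For (c), recall that $M$ is infinite. Each $u$ mentioned in (c) thus has infinitely many neighbours, and only finitely many vertices have two neighbours in $U$. So infinitely many vertices have $U$-type $\{u\}$. Also infinitely many idle links have $U$-type $\varnothing$. All these types are therefore represented in $U_1\setminus U$.
\end{proof}

\section{From graphs to $\aMALL$ and back}
\label{sec:mall}

\subsection{The algebra of a graph}

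\begin{definition}[Graphs to algebras]
For a square-free graph $\Gamma$, the algebra $\alg(\Gamma)$ has four elements $\bot<b<\neg b<1$ and, for each vertex $x$, two \emph{middle} elements $x$ and $\neg x$, lying strictly between $b$ and $\neg b$. The only strict inequalities between middle elements are $x<\neg y$ for adjacent vertices $x,y$. We let $\neg$ be the evident involution, with $\neg\bot=1$. The unit of $\otimes$ is $1$, and for $u,v\neq 1$ we put
\[
u\otimes v\ \dfn\ \begin{cases}\bot&\text{if }u\leq\neg v,\\ b&\text{otherwise.}\end{cases}
\]
Finally, $u\limp v\dfn\neg(u\otimes\neg v)$.
\end{definition}

This is a $\aMALL$-algebra. The involution reverses the order, since adjacency is symmetric. The join of distinct vertices $x,y$ is $\neg z$ if they have a common neighbour $z$, which is then unique, and $\neg b$ if they have none. The join of any other two incomparable elements is $\neg b$, and meets are dual. The product is commutative. It is associative because any product of three elements other than $1$ is $\bot$. For all $u,v$ we have $u\otimes v=\bot$ iff $u\leq\neg v$. Therefore
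\[
u\otimes v\leq w\iff u\otimes v\otimes\neg w=\bot\iff v\leq u\limp w.
\]
Note also that $u$ is a middle element just if $u^2\neq\bot$ and $(\neg u)^2\neq\bot$.

Let $\mathcal A$ be the class of algebras isomorphic either to the two-element algebra or to $\alg(\Gamma)$ for some $\Gamma\in\KK$. The former is a subalgebra of each of the latter.

\begin{lemma}\label{lem:universal}
The class $\mathcal A$ is defined by a universal sentence.
\end{lemma}

\begin{proof}
We apply the \L o\'s--Tarski theorem. A subalgebra of $\alg(\Gamma)$ other than $\{\bot,1\}$ contains $b$, as the square of one of its elements. Its set $S$ of vertices is closed, since the common neighbour of $x$ and $y$ is $\neg(x\oplus y)$. So the subalgebra is $\alg(S)$, and $S\in\KK$ by Cor.~\ref{cor:class}.

For first-order definability, consider the $\aMALL$-algebras that have a least element $b$ above $\bot$ such that:
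\begin{itemize}
\item $b<\neg b$, and $u\otimes v\leq b$ for all $u,v\neq1$;
\item among the elements strictly between $b$ and $\neg b$, there is no chain of three, and no $u$ is comparable with $\neg u$.
\end{itemize}
Every $\alg(\Gamma)$ is of this form. Conversely, in such an algebra, take as vertices the middle elements that lie below another middle element. Add one element from each pair $\{u,\neg u\}$ of middle elements comparable with no other middle element. Make $x,y$ adjacent if $x<\neg y$. This graph $\Gamma$ is square-free: if distinct $x,y$ are both adjacent to $z$, then $x\oplus y=\neg z$, as there is no chain of three. The algebra is then $\alg(\Gamma)$.

The vertices of $\Gamma^\circ$ are the middle elements lying below two other middle elements. So $\Gamma^\circ$ is definable in the algebra, and we can add the first-order condition $\Gamma^\circ\in\KK_0$.
\end{proof}

\subsection{Axioms and complexity}

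For a quantifier-free condition $\theta$ in the language of algebras, define a formula $\theta^*$. Replace each equation $A=B$ by $((A\limp B)\with(B\limp A))^3$, and the Boolean connectives by $\neg,\with,\oplus$. Consider a nontrivial $\aMALL$-algebra in which $u^3=\bot$ for all $u\neq 1$. There $\theta^*$ has the value $1$ when $\theta$ holds, and $\bot$ when it fails.

\begin{definition}[The logic $L_X$]
Let $\forall\vec p\,.\,\theta$ be a universal sentence defining $\mathcal A$. The logic $L_X$ is $\aMALL$ with the two further axioms $p\oplus\neg(p^3)$ and $\theta^*$.
\end{definition}

\begin{proposition}\label{prop:mall}
$L_X$ is the set of formulas valid in $\mathcal A$. Moreover, $X\leq_p L_X$ and $L_X\in\forall X$.
\end{proposition}

\begin{proof}
The algebras in $\mathcal A$ validate both axioms. Conversely, in a subdirectly irreducible algebra of $L_X$, the first axiom gives $u=1$ or $u^3=\bot$ for every $u$. The second then gives $\forall\vec p\,.\,\theta$, so the algebra is in $\mathcal A$. This proves the first claim, and shows that $L_X$ is consistent.

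For the lower bound, take a variable $p_x$ for each vertex $x$ of $G_w$. Let $\varepsilon_w$ be the quantifier-free condition saying that the $p_x$ are distinct middle elements, and that $p_x<\neg p_y$ whenever $x,y$ are adjacent in $G_w$. As $G_w$ has no isolated vertex, a solution of $\varepsilon_w$ in $\alg(\Gamma)$ is the same as an embedding of $G_w$ in $\Gamma$. By Lemma~\ref{lem:word}, $w\in X$ iff $\neg(\varepsilon_w^*)\in L_X$.

For the upper bound, say that an element lies \emph{over} a set $U$ of vertices if it is one of $\bot,b,\neg b,1$, or is $x$ or $\neg x$ with $x\in U$. Let $(H,U)$ be a picture of a square-free graph $\Gamma$. The operations of $\alg(H)$ and $\alg(\Gamma)$ agree on arguments lying over $U$, because they depend only on adjacency within $U$ and on common neighbours of members of $U$.

We claim that $A\notin L_X$ just if there are a polynomial-size pair $(H,U)\in\PP$ and a valuation refuting $A$ in $\alg(H)$, under which all subformulas have values over $U$. Given a refutation in $\alg(\Gamma)$, with $\Gamma\in\KK$, choose $U$ of size at most $|A|$ so that the values of all subformulas lie over it, and apply Prop.~\ref{prop:picture}(3). Conversely, by Prop.~\ref{prop:picture}(2), such a valuation refutes $A$ in $\alg(\Gamma')$ for some $\Gamma'\in\KK$. So $L_X\in\forall X$, by Prop.~\ref{prop:picture}(1) and Obs.~\ref{obs:check}.
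\end{proof}

\subsection{Main results}

We now release the problem $X$ fixed in Sect.~\ref{sec:theory}.

\begin{theorem}\label{thm:main}
For every r.e.\ problem $X$ there is a consistent, finitely axiomatised extension of $\aMALL$ that is complete for $\forall X$. Moreover, for any problem $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is r.e.\ and $\forall$-closed.
\item $X\equiv_p L$ for some consistent, finitely axiomatised extension $L$ of $\aMALL$.
\item $X\equiv_p L$ for some consistent, finitely axiomatised substructural logic $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:mall} we have $L_X\in\forall X\subseteq\forall L_X$. By Thm.~\ref{thm:closed}, every member of $\forall L_X$ reduces to $L_X$. So $L_X$ is complete for $\forall X$. If $X$ is $\forall$-closed then $X$ is complete for $\forall X$ too, which gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) follows from Thm.~\ref{thm:closed}.
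\end{proof}

The same characterisation thus holds over $\MALL$, and over any other finitely axiomatised base logic contained in $\aMALL$. For instance, there are logics complete for $\mathbf{NEXPTIME}$, for $\mathbf{EXPSPACE}$ and for each $k$-$\mathbf{EXPTIME}$, and there are logics of every r.e.\ Turing degree. Below $\PSPACE$ we obtain the following.

\begin{corollary}[Polynomial hierarchy]\label{cor:ph}
We have the following, for $k\geq1$:
\begin{enumerate}
\item Some finitely axiomatised extension of $\aMALL$ is $\Pi^p_k$-complete.
\item If any logic is $\Sigma^p_k$-complete, then $\Sigma^p_k=\Pi^p_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $X$ to be $\Pi^p_k$-complete. For (2), if $L$ is $\Sigma^p_k$-complete then $\Pi^p_{k+1}=\forall L\subseteq\Sigma^p_k$, by Thm.~\ref{thm:closed}.
\end{proof}

This refutes the dichotomy of Question~\ref{q:main} as long as the polynomial hierarchy does not collapse. A diagonal argument weakens the hypothesis as far as possible.

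\begin{corollary}[No dichotomy]\label{cor:dich}
The following are equivalent:
\begin{enumerate}
\item Every consistent, finitely axiomatised extension of $\aMALL$ is in $\coNP$ or is $\PSPACE$-hard.
\item $\NP=\PSPACE$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds then $\coNP=\PSPACE$, and every consistent logic is $\coNP$-hard by Thm.~\ref{thm:closed}.

Suppose that (2) fails, so that $\QBF\notin\coNP$. We use Sch\"oning's uniform diagonalisation theorem \cite{Sch82}. It states that if $\mathcal C_1,\mathcal C_2$ are recursively presentable classes closed under finite variation, and $A_1\notin\mathcal C_1$ and $A_2\notin\mathcal C_2$ are decidable, then some set outside $\mathcal C_1\cup\mathcal C_2$ reduces in polynomial time to the disjoint union of $A_1$ and $A_2$.

Take $A_1=\QBF$, $\mathcal C_1=\coNP$ and $A_2=\varnothing$. Let $\mathcal C_2$ be the class of problems $B\in\PSPACE$ with $\QBF\in\forall B$. Its members are neither finite nor cofinite, so it is closed under finite variation. To present it, enumerate the pairs consisting of a clocked polynomial-space machine for a set $B$ and a clocked candidate witness for $\QBF\in\forall B$. On input $y$, answer as $B$ does if the witness is correct on all instances of length at most $|y|$, and otherwise answer as $\QBF$ does.

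We obtain a problem $X\in\PSPACE$ with $X\notin\coNP$ and $\QBF\notin\forall X$. The logic $L_X$ is then neither in $\coNP$ nor $\PSPACE$-hard.
\end{proof}

\section{Extending the approach to modal logic}
\label{sec:modal}

A modal variable denotes an arbitrary set of points. If the edges of $\Gamma(M)$ were taken as the accessibility relation, a formula could use such sets to write a computation of its own along the nodes. We avoid this by taking the \emph{non-edges} instead. Fix an r.e.\ problem $X$ again, with $\KK_0$, $\KK$ and $\PP$ as before.

\subsection{The frame of a graph}

Let $\Fr(\Gamma)$ be the frame whose points are the vertices of $\Gamma$, and in which $x$ sees $y$ just if they are not adjacent. It is reflexive and symmetric. The formula $\dia\psi$ fails at $x$ just if $x$ is adjacent to every point satisfying $\psi$.

Call an element of a modal algebra \emph{small} if it is $0$ or an atom. For a $\KTB$-algebra $\mathbf B$, let $V(\mathbf B)$ be the graph on those atoms $a$ for which $\neg\dia a$ is not small, with $a,a'$ adjacent if $a\wedge\dia a'=0$.

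\begin{definition}[The class $\mathcal B$]
Let $\mathcal B$ consist of the nontrivial $\KTB$-algebras $\mathbf B$ such that:
\begin{enumerate}
\item[(i)] $\dia^3a=1$ whenever $a\neq0$;
\item[(ii)] if $a\wedge\dia a'=0$ then $a$ or $a'$ is small;
\item[(iii)] $V(\mathbf B)\in\KK_0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:modalaxioms}
The formulas valid in $\mathcal B$ form a finitely axiomatised normal modal logic $L'_X$ containing $\KTB$.
\end{lemma}

\begin{proof}
The class is defined by a first-order sentence. Let $\mathbf C$ be a subalgebra of $\mathbf B\in\mathcal B$. An element of $\mathbf C$ that is small in $\mathbf B$ is small in $\mathbf C$, so $\mathbf C$ inherits (i) and (ii). If $a\in V(\mathbf C)$ then $\neg\dia a$ is not small in $\mathbf B$. By (ii), $a$ is an atom of $\mathbf B$, so $a\in V(\mathbf B)$.

Suppose that $c\in V(\mathbf B)$ is adjacent to distinct $a,a'\in V(\mathbf C)$. Then $c\leq\neg\dia(a\vee a')$. The right-hand side is small in $\mathbf B$, by (ii), so it equals $c$. Hence $c\in\mathbf C$, and indeed $c\in V(\mathbf C)$, since $a\vee a'\leq\neg\dia c$. Thus $V(\mathbf C)$ is a closed subset of $V(\mathbf B)$, and $\mathbf C\in\mathcal B$ by Cor.~\ref{cor:class}.

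By the \L o\'s--Tarski theorem, $\mathcal B$ is defined by a universal sentence $\forall\vec p\,.\,\theta$. For a quantifier-free condition $\theta$, let $\theta^*$ now be obtained by replacing each equation $A=B$ by $\Box^3(A\leftrightarrow B)$. Under (i), it has the value $1$ when $\theta$ holds, and $0$ when it fails. We take $\KTB$ with the axioms $\dia^4p\to\dia^3p$ and $\theta^*$. These are valid in $\mathcal B$.

In any algebra of this logic, the element $\dia^3a$ is fixed by $\dia$. By symmetry so is its complement, and the pair splits the algebra as a direct product. So a subdirectly irreducible algebra satisfies (i), hence $\forall\vec p\,.\,\theta$, and lies in $\mathcal B$.
\end{proof}

\begin{lemma}[Kripke completeness]\label{lem:kripke}
$L'_X$ is the logic of the frames $\Fr(\Gamma)$, for nonempty $\Gamma\in\KK$. If such a $\Gamma$ contains a copy of $K$, then the algebra of subsets of $\Fr(\Gamma)$ is in $\mathcal B$.
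\end{lemma}

\begin{proof}
Let $\Gamma\in\KK$, and suppose first that $\Fr(\Gamma)$ is connected. Its diameter is at most $3$, for a shortest path $x_0,\dots,x_4$ would make both $x_0,x_1$ adjacent in $\Gamma$ to both $x_3,x_4$. So its algebra of subsets satisfies (i). It satisfies (ii) by square-freeness, and (iii) because its graph $V$ is $\Gamma^\circ$.

If $\Gamma$ contains a copy of $K$, then each vertex is adjacent to private vertices of at most one tag. Any two points therefore see a common private vertex, and $\Fr(\Gamma)$ is connected. Otherwise, each connected component of $\Fr(\Gamma)$ is the frame of a square-free graph with no copy of $K$, to which the previous paragraph applies. In both cases $\Fr(\Gamma)$ validates $L'_X$.

Conversely, let $\mathbf B\in\mathcal B$. Its ultrafilter frame is $\Fr(\Gamma)$, where ultrafilters $x,y$ are adjacent in $\Gamma$ if $a\wedge\dia a'=0$ for some $a\in x$ and $a'\in y$. If $x$ has distinct neighbours $y,y'$, then taking a meet and a join gives $a\in x$ and $a'\in y\cap y'$ with $a\wedge\dia a'=0$. Since $a'$ is not small, $a$ is an atom by (ii), and $a\in V(\mathbf B)$. In the other direction, the principal ultrafilter of any $a\in V(\mathbf B)$ has at least two neighbours, namely the ultrafilters containing $\neg\dia a$. So $\Gamma^\circ\cong V(\mathbf B)$. A square in $\Gamma$ would lie in $\Gamma^\circ$ and contradict (ii). Hence $\Gamma\in\KK$, and every formula refuted in $\mathbf B$ is refuted in $\Fr(\Gamma)$.
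\end{proof}

\subsection{Complexity and main results}

\begin{proposition}\label{prop:modal}
$X\leq_p L'_X$ and $L'_X\in\forall X$.
\end{proposition}

\begin{proof}
Let $\varepsilon_w$ say that the $p_x$, for $x\in G_w$, are nonzero and pairwise disjoint, and that $p_x\wedge\dia p_y=0$ whenever $x,y$ are adjacent in $G_w$. Given a solution in a member of $\mathcal B$, choose an ultrafilter containing each $p_x$. This gives a copy of $G_w$ in a member of $\KK$, by the preceding proof. Conversely, the singletons of such a copy are a solution in a member of $\mathcal B$, by Lemma~\ref{lem:kripke}. So $w\in X$ iff $\neg(\varepsilon_w^*)\in L'_X$, by Lemma~\ref{lem:word}.

For the upper bound we give certificates for the satisfiability of a formula $\phi$, written with $\dia$ and Boolean connectives, in a frame $\Fr(\Gamma)$ with $\Gamma\in\KK$. A certificate is a polynomial-size pair $(H,U)\in\PP$, with its own certificate, and a valuation on $\Fr(H)$ making $\phi$ true at some point. Writing $\|\psi\|$ for truth sets in $\Fr(H)$, we require for each subformula $\dia\psi$ of $\phi$ that:
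\begin{enumerate}
\item[(a)] every vertex of $H$ adjacent to all of $\|\psi\|\cap U$ is adjacent to all of $\|\psi\|$;
\item[(b)] if $\|\psi\|\not\subseteq U$, then every vertex of $H$ adjacent to all of $\|\psi\|$ lies in $U$.
\end{enumerate}
All this can be verified by an $X$-check.

\emph{Certificates exist.} Take a model on $\Fr(\Gamma)$ satisfying $\phi$. For each subformula $\dia\psi$, let $Z_\psi$ be the truth set of $\psi$. If $|Z_\psi|\leq2$, put $W_\psi\dfn Z_\psi$. Otherwise let $W_\psi$ consist of two points of $Z_\psi$. If these have a common neighbour that is not adjacent to all of $Z_\psi$, add a third point of $Z_\psi$ that witnesses this. In every case, a vertex adjacent to all of $W_\psi$ is adjacent to all of $Z_\psi$.

Let $U$ consist of a point satisfying $\phi$, the sets $W_\psi$ and, whenever $|Z_\psi|\geq2$, the vertex adjacent to all of $Z_\psi$ if there is one. Take a picture $(H,U)\in\PP$ of $\Gamma$ by Prop.~\ref{prop:picture}(3), and restrict the valuation to $H$. Since $H$ contains each $W_\psi$, induction on subformulas shows that truth values are unchanged. Conditions (a) and (b) then hold by the choice of $U$.

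\emph{Certificates are sound.} By Prop.~\ref{prop:picture}(2), $(H,U)$ is a picture of some $\Gamma'\in\KK$. For $x\in H$ put $\tilde x\dfn x$. For any other vertex $x$ of $\Gamma'$, choose $\tilde x\in H\setminus U$ of the same $U$-type. Give $x$ the valuation of $\tilde x$. We show by induction that a subformula holds at $x$ in $\Fr(\Gamma')$ just if it holds at $\tilde x$ in $\Fr(H)$. Only the case $\dia\psi$ needs an argument.

If $\dia\psi$ holds at $\tilde x$, then by (a) some $u\in\|\psi\|\cap U$ is not adjacent to $\tilde x$. Then $u$ is not adjacent to $x$ either, so $\dia\psi$ holds at $x$.

If $\dia\psi$ fails at $\tilde x$, let $y$ satisfy $\psi$ in $\Fr(\Gamma')$. Then $\tilde y\in\|\psi\|$, so $\tilde y$ is adjacent to $\tilde x$. By (b), one of $\tilde x,\tilde y$ lies in $U$. If $\tilde x\in U$, then $x=\tilde x$, and $y$ is adjacent to $x$ because it has the $U$-type of $\tilde y$. The other case is symmetric. So $x$ is adjacent to every such $y$, and $\dia\psi$ fails at $x$.

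We conclude by Lemma~\ref{lem:kripke} and Obs.~\ref{obs:check}.
\end{proof}

Together with Thm.~\ref{thm:closed}, this gives the modal version of our main result, exactly as in the proof of Thm.~\ref{thm:main}.

\begin{theorem}\label{thm:modal}
For every r.e.\ problem $X$ there is a consistent, finitely axiomatised normal modal logic that is complete for $\forall X$. It may be taken to contain $\KTB$ and to be the logic of a first-order definable class of frames. Moreover, a problem is polynomial-time equivalent to a consistent, finitely axiomatised normal modal logic if and only if it is r.e.\ and $\forall$-closed.
\end{theorem}

The proofs of Cors.~\ref{cor:ph} and \ref{cor:dich} now apply verbatim. In terms of satisfiability, they read as follows.

\begin{corollary}
For each $k\geq 1$, some finitely axiomatised normal modal logic has a $\Sigma^p_k$-complete satisfiability problem. Unless $\NP=\PSPACE$, there is one whose satisfiability problem is neither in $\NP$ nor $\PSPACE$-hard.
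\end{corollary}

\section{Conclusions and further remarks}
\label{sec:concs}

We have characterised, up to polynomial-time equivalence, the decision problems of finitely axiomatised extensions of $\MALL$ and $\aMALL$, and of finitely axiomatised normal modal logics. Apart from recursive enumerability there is a single constraint, closure under bounded universal quantification, cf.~Sect.~\ref{sec:forall}. In particular, the gap between $\coNP$ and $\PSPACE$ is not explained by finite axiomatisability. Nor is it explained by algebraic tameness: each $L_X$ satisfies $p^3=p^4$ and has only simple subdirectly irreducible algebras.

\smallskip

Our logics are built from machines, and we do not claim that their axioms are natural. The axioms can be found effectively, by searching for the universal sentence promised by the \L o\'s--Tarski theorem, but they will be long. It would be interesting to have short axioms for a $\Pi^p_2$-complete extension of $\aMALL$, ideally with a focussed calculus whose phases display the alternation as in \cite{Das20}. It also remains possible that a dichotomy holds for restricted forms of axiom, such as those corresponding to analytic structural rules.

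\smallskip

Finally, Thm.~\ref{thm:closed} applies to superintuitionistic logics and to transitive modal logics, but our construction does not. It relies on a failure of contraction in Sect.~\ref{sec:mall}, and on a failure of transitivity in Sect.~\ref{sec:modal}. We leave open whether every r.e.\ $\forall$-closed problem is realised in those two families as well.

\begin{thebibliography}{GGRS25}

\bibitem[BG08]{BG08}
M.~Bodirsky and M.~Grohe.
\newblock Non-dichotomies in constraint satisfaction complexity.
\newblock In \emph{Proc.\ ICALP}, 2008.

\bibitem[BRV01]{BRV01}
P.~Blackburn, M.~de~Rijke, and Y.~Venema.
\newblock \emph{Modal Logic}.
\newblock Cambridge University Press, 2001.

\bibitem[Das20]{Das20}
A.~Das.
\newblock From QBFs to MALL and back via focussing.
\newblock \emph{Journal of Automated Reasoning}, 64, 2020. arXiv:1906.03611.

\bibitem[GGRS25]{GGRS25}
N.~Galatos, V.~Greati, R.~Ramanayake, and G.~St.~John.
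\newblock Complexities of well-quasi-ordered substructural logics.
\newblock arXiv:2504.21674, 2025.

\bibitem[GJKO07]{GJKO07}
N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono.
\newblock \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}.
\newblock Elsevier, 2007.

\bibitem[Gla65]{Gla65}
M.~D. Gladstone.
\newblock Some ways of constructing a propositional calculus of any required degree of unsolvability.
\newblock \emph{Transactions of the American Mathematical Society}, 118, 1965.

\bibitem[Gol74]{Gol74}
R.~I. Goldblatt.
\newblock Semantic analysis of orthologic.
\newblock \emph{Journal of Philosophical Logic}, 3, 1974.

\bibitem[GS22]{GS22}
N.~Galatos and G.~St.~John.
\newblock Most simple extensions of $\mathsf{FL_e}$ are undecidable.
\newblock \emph{Journal of Symbolic Logic}, 87, 2022. arXiv:2005.00645.

\bibitem[Han65]{Han65}
W.~Hanf.
\newblock Model-theoretic methods in the study of elementary logic.
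\newblock In \emph{The Theory of Models}. North-Holland, 1965.

\bibitem[Hod93]{Hod93}
W.~Hodges.
\newblock \emph{Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[HR07]{HR07}
J.~Y. Halpern and L.~C. R\^ego.
\newblock Characterizing the NP-PSPACE gap in the satisfiability problem for modal logic.
\newblock \emph{Journal of Logic and Computation}, 17, 2007.

\bibitem[HS08]{HS08}
E.~Hemaspaandra and H.~Schnoor.
\newblock On the complexity of elementary modal logics.
\newblock In \emph{Proc.\ STACS}, 2008.

\bibitem[HT11]{HT11}
R.~Hor\v{c}\'ik and K.~Terui.
\newblock Disjunction property and complexity of substructural logics.
\newblock \emph{Theoretical Computer Science}, 412, 2011.

\bibitem[Jac08]{Jac08}
M.~Jackson.
\newblock Flat algebras and the translation of universal Horn logic to equational logic.
\newblock \emph{Journal of Symbolic Logic}, 73, 2008.

\bibitem[Lad77]{Lad77}
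R.~E. Ladner.
\newblock The computational complexity of provability in systems of modal propositional logic.
\newblock \emph{SIAM Journal on Computing}, 6, 1977.

\bibitem[LMSS92]{LMSS92}
P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar.
\newblock Decision problems for propositional linear logic.
\newblock \emph{Annals of Pure and Applied Logic}, 56, 1992.

\bibitem[McK75]{McK75}
R.~McKenzie.
\newblock On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model.
\newblock \emph{Journal of Symbolic Logic}, 40, 1975.

\bibitem[NS23]{NS23}
L.~T.~D. Nguy\~{\^e}n and L.~Stra{\ss}burger.
\newblock A system of interaction and structure III: The complexity of BV and pomset logic.
\newblock \emph{Logical Methods in Computer Science}, 19, 2023.

\bibitem[Sch82]{Sch82}
U.~Sch\"oning.
\newblock A uniform approach to obtain diagonal sets in complexity classes.
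\newblock \emph{Theoretical Computer Science}, 18, 1982.

\bibitem[Sto76]{Sto76}
L.~J. Stockmeyer.
\newblock The polynomial-time hierarchy.
\newblock \emph{Theoretical Computer Science}, 3, 1976.

\end{thebibliography}

\end{document}
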